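# Power-Law Bounds on the Entanglement Spectrum of Disordered Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localized eigenstates are believed to have a power-law entanglement spectrum, on the basis of perturbative and numerical evidence. We prove power-law bounds from both sides. For the nearest-neighbour mixed-field Ising chain with random couplings, the mean Schmidt weight beyond rank $k$ is at least $k^{-C}$. This holds at every fixed disorder strength, uniformly in the length, with no hypothesis on localization or level statistics. The same bound holds for a typical eigenstate of a typical sample, averaged over the cut. Conversely, integrals of motion with localization length $\xi$ force the spectrum of every eigenstate to decay with exponent at least $1+4/(\xi\ln2)$, and this value is optimal.

*Introduction.—* Strong disorder can stop an interacting spin chain from thermalizing [1]. The resulting many-body localized (MBL) phase is described by quasi-local integrals of motion (LIOMs) [2], and its excited eigenstates obey an area law. The cost of storing such a state as a matrix product state (MPS) depends on its whole entanglement spectrum (ES), the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of the reduced density matrix.

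Serbyn, Michailidis, Abanin and Papić [3] proposed that $\lambda_k\propto k^{-\gamma}$ in the MBL phase. They obtained $\gamma\simeq4\kappa/\ln2$ from an ansatz in which wave-function coefficients decay at a rate $\kappa$, and tested the law numerically. Monthus [4] studied Rényi entropies to first order in the coupling across the cut.

Rigorous work has bounded this entanglement from above. Localization hypotheses yield MPS approximations [5] and area laws [6,7]. Following Imbrie [8], LIOMs have been constructed under an assumption on level attraction [7,9], and without it for heavy-tailed weak bonds [7]. Upper bounds, however, cannot distinguish a power law from the faster decay found in gapped ground states [10]. To our knowledge, no power-law lower bound has been published for a disordered nearest-neighbour chain at fixed couplings.

In this paper we prove such a lower bound, and we find the best upper bound that LIOMs imply. The one deep external input is the theorem of De Roeck, Giacomin, Huveneers and Prośniak on rare localized segments [11], stated in Sec. B.1. Our argument complements lower bounds on operator growth [12], which control sums of matrix elements. Here we need exponentially many individual ones.

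*Model.—* We consider $L$ spins with Pauli matrices $X_i,Z_i$ and

$$H=\sum_{i=1}^L(h_iZ_i+\Gamma_iX_i)+\sum_{i=1}^{L-1}J_iZ_iZ_{i+1}.\tag{1}$$

The couplings are independent. We assume only that, for some $s,\rho>0$, the law of each coupling dominates $\rho$ times Lebesgue measure on $[-s,s]$. This includes centred box distributions of any fixed widths, and so the weak-transverse-field regime of Ref. [8].

Cut the chain between $x$ and $x+1$, and put $\ell=\min(x,L-x)$ and $D=2^\ell$. The discarded weight

$$\varepsilon_k(\psi,x)=\sum_{j>k}\lambda_j(\psi,x)$$

is the squared distance from $\psi$ to the vectors of Schmidt rank at most $k$. A bar denotes the mean over disorder and over any measurably chosen orthonormal eigenbasis. Constants $C,c>0$ never depend on $L$, $x$ or $k$.

*Power-law entanglement spectrum.—* Our main result covers the ES up to any power of $D$ below one.

**Theorem 1.** For every $0<\beta<1/10$ there are $C,\ell_0$, depending only on $\beta,s,\rho$, such that for $\ell\ge\ell_0$,

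$$\overline{\varepsilon_k}\ge k^{-C},\qquad 2\le k\le D^{1-8\beta}.\tag{2}$$

The proof, in Sec. B, shows that a localized segment of $n$ spins has almost $2^n$ transitions out of one eigenstate with amplitude at least $e^{-Cn}$. When two such segments are weakly coupled, the Schmidt matrix contains a rescaled Cauchy matrix of inverse energy denominators. Cauchy matrices with separated sets of nodes have rapidly decaying singular values [13]. Here the nodes pair up resonantly, and exponentially many singular values exceed $e^{-Cn}$. The required couplings occur with probability at least $e^{-Cn}$, and taking $n\sim\ln k$ gives (2).

For the upper bound, let $\tau_1,\dots,\tau_L$ be commuting Hermitian operators with $\tau_i^2=1$, such that each sign pattern labels one joint eigenvector. Suppose that

$$\tau_i=\sum_{a\ge0}\tau_{i,a},\qquad\|\tau_{i,a}\|\le M_ie^{-a/\xi},\tag{3}$$

where $\tau_{i,a}$ is Hermitian and supported within distance $a$ of $i$. Let $d_i=x+1-i$ for $i\le x$, and $d_i=i-x$ for $i>x$.

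**Theorem 2.** For every $\xi>0$, every integer $r\ge0$ and every joint eigenvector,

$$\varepsilon_{2^{r+1}}\le C_\xi\,w_r^4,\qquad w_r=\sum_{i:\,d_i>r}M_i\,d_i\,e^{-d_i/\xi}.\tag{4}$$

In particular, if $M_i\le M$, then for $k\ge2$,

$$\lambda_k\le C_{M,\xi}(\ln k)^4k^{-\gamma_*},\qquad\gamma_*=1+\frac4{\xi\ln2}.\tag{5}$$

For every $\xi$ and $L=2\ell$, some such family with $M=2$ has an eigenvector with $\lambda_k\ge c_\xi k^{-\gamma_*}$ for all $k\le D$.

The factor 4 arises because both sides of the cut must be disturbed, as anticipated in Ref. [3]. Our $\xi$ measures operator norms, so $1/\xi$ should not be identified with their $\kappa$.

In a random chain the $M_i$ fluctuate. A common definition of MBL asks for exponential decay on average [14], or for power-law tails of $M_i$ [7]. Either gives, for some $\xi$ and some $0<b\le1$,

$$\sup_{i,L}\mathbb E\,M_i^b<\infty.\tag{6}$$

**Corollary.** If the chain (1) has LIOMs obeying (3) and (6), there are $1<\gamma_-\le\gamma_+<\infty$ such that, in their eigenbasis and in the range of Theorem 1,

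$$k^{-\gamma_+}\le\overline{\lambda_k}\le Ck^{-\gamma_-}.$$

*Proof.* By (4), $\varepsilon_{2^{r+1}}\le\min(1,Cw_r^4)\le Cw_r^b$, and $\mathbb E\,w_r^b\le C(r+1)e^{-br/\xi}$. Hence $\overline{\varepsilon_k}\le Ck^{-c}$, and $\lambda_{2k}\le\varepsilon_k/k$ gives the upper bound. For $K\ge k$ we have $\overline{\varepsilon_k}\le K\overline{\lambda_k}+\overline{\varepsilon_K}$. Take $K$ to be a large fixed power of $k$ and use (2). ∎

*Sample-to-sample fluctuations.—* The mean in (2) is bounded using rare regions, as in Griffiths arguments for transport [15]. A long chain contains many such regions, so the bound is also visible in single eigenstates.

**Theorem 3.** There are $C,c>0$ such that the following holds for the chain (1) with $L$ large. With probability at least $1-e^{-\sqrt L}$, all but a fraction $e^{-\sqrt L}$ of the vectors in any orthonormal eigenbasis satisfy

$$\frac1L\sum_{x=1}^{L-1}\varepsilon_k(\psi,x)\ge k^{-C}\qquad\text{for all }2\le k\le L^c.$$

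The upper bound tolerates much larger fluctuations than (6) allows. The LIOMs of Ref. [7] satisfy (3) with $\mathbb P(M_i>M)\le C_m/\ln^m(1+M)$ for every $m$. This is proved there unconditionally for a weak-link Ising chain, and under limited level attraction for Ising, XXZ and XYZ chains with random fields and bonds.

For any $\epsilon>0$, a union bound with $m=2$ gives $M_i\le Me^{\epsilon d_i}$ for all $i$, with probability tending to one as $M\to\infty$. By (4), for each $\gamma<\gamma_*$ all eigenstates of these models obey $\lambda_k\le Ak^{-\gamma}$. The prefactor $A$ is bounded in probability, uniformly in $L$ and $x$.

*Discussion.—* By Theorem 3, an MPS of bond dimension $k\ge2$ that approximates a typical eigenstate with squared error $\varepsilon$ must have $k\ge\min(L^c,\varepsilon^{-1/C})$. Inverse-polynomial accuracy therefore needs a bond dimension that is a power of $L$. For gapped ground states $L^{o(1)}$ suffices [10]. Under (6), a power of $L$ also suffices with high probability, since the squared truncation error is at most $2\sum_x\varepsilon_k$ [16].

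Three limitations remain.

- The exponents $\gamma_\pm$ do not match.
- The lower bound uses bond disorder, so it does not cover the XXZ chain with fixed exchange simulated in Ref. [3].
- We do not bound the logarithmic average at a fixed cut from below.

The last would require stronger assumptions on the disorder. Ours allow each $J_i$ to vanish with a fixed positive probability, and then the Schmidt rank at a fixed cut is bounded in probability. In that example (6) holds trivially, so the power-law form of (2) cannot be improved in general.

---

## Supplemental Material

## A. Schmidt weights from integrals of motion

### A.1 Derivation of the upper bound

We may assume $r<\ell$, since otherwise $\varepsilon_{2^r}=0$. Let $\tau_i\psi=s_i\psi$, and set

$$K=\sum_{i\le x,\ d_i>r}\frac{1-s_i\tau_i}2.$$

Define $K'$ in the same way on the right, so that $K\psi=K'\psi=0$. Replacing each $\tau_i$ by $\sum_{a<d_i}\tau_{i,a}$ gives operators $K_{\rm l},K_{\rm r}$ supported on the two halves. (One-sided truncations of LIOMs are also used for the entropy bound of Ref. [7].) They satisfy

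$$\|K-K_{\rm l}\|,\ \|K'-K_{\rm r}\|\le C_\xi w_r.$$

If the right side is at least $1/2$, then (4) is trivial.

Otherwise, note that $K$ has nonnegative integer spectrum and a kernel of dimension $2^{L-x+r}$. By Weyl's inequality, $K_{\rm l}$ has exactly $2^r$ eigenvalues below $1/2$ as an operator on the left half. Let $Q_{\rm l}$ project onto its other eigenvectors, and define $Q_{\rm r}$ likewise. The vector

$$\psi-Q_{\rm l}Q_{\rm r}\psi=(1-Q_{\rm l})\psi+Q_{\rm l}(1-Q_{\rm r})\psi$$

has Schmidt rank at most $2^{r+1}$. Therefore

$$\sqrt{\varepsilon_{2^{r+1}}}\le\|Q_{\rm l}Q_{\rm r}\psi\|\le4\|K_{\rm l}K_{\rm r}\psi\|.$$

Since $K_{\rm l}$ and $K_{\rm r}$ commute,

$$K_{\rm l}K_{\rm r}\psi=(K_{\rm r}-K')(K_{\rm l}-K)\psi-[K_{\rm l},K']\psi.$$

The first term has norm at most $C_\xi w_r^2$. For $i\le x<j$, the commutator $[\tau_{i,a},\tau_{j,a'}]$ vanishes unless $a+a'\ge d_i+d_j-1$. Summing over $a<d_i$ and over $a'$ gives

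$$\|[K_{\rm l},K']\|\le C_\xi\sum_{i,j}M_iM_jd_ie^{-(d_i+d_j)/\xi}\le C_\xi w_r^2.$$

This proves (4). Equation (5) follows from $w_r\le C_\xi M(r+1)e^{-r/\xi}$ and $\lambda_{2k}\le\varepsilon_k/k$.

### A.2 Optimality of the exponent

Let $\Phi_r$ be maximally entangled across the cut on the $2r$ central sites, with $\Phi_0=\psi_0=1$. With $\varphi_r=e^{-2r/\xi}$, define

$$\psi_r=\cos\varphi_r\,|0\rangle\psi_{r-1}|0\rangle+\sin\varphi_r\,|1\rangle\Phi_{r-1}|1\rangle.$$

Let $U_r$ act on these $2r$ sites as the rotation by $\varphi_r$ in the plane of the two displayed vectors. Put $U=U_\ell\cdots U_1$ and $\tau_i=UZ_iU^\dagger$. Then $\psi_\ell=U|0\cdots0\rangle$ is a joint eigenvector.

Conjugate $Z_i$ successively by $U_1,U_2,\dots$. Step $r$ changes nothing if $r<d_i$. Otherwise the increment has norm at most $2e^{-2r/\xi}$ and is supported within distance $2r$ of $i$. Thus (3) holds with $M_i=2$.

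The two terms of $\psi_r$ are orthogonal on both sides of the cut. Step $r$ therefore contributes $2^{r-1}$ Schmidt weights, each equal to

$$2^{1-r}\sin^2\varphi_r\prod_{r<r'\le\ell}\cos^2\varphi_{r'}\ge c_\xi2^{-r\gamma_*}.$$

The one remaining weight is $\prod_r\cos^2\varphi_r\ge c_\xi$. This completes the proof of Theorem 2. ∎

## B. Lower bound for the nearest-neighbour chain

Fix $\beta$, write $N=2^n$, and take $n\ge n_0(\beta)$ large. We choose $q$ small, then $v$ large, then $t$ small, depending only on $\beta$. No constant depends on $n$.

### B.1 Localized segments

We use the following case of Theorem 1 of Ref. [11].

> There are $q_0,c_1,c_2>0$ with the following property. Let $0<q<q_0$ and $H=\sum_{j=1}^n\theta_j\sigma_j^z+\sum_I(q/2)^{|I|}W_I$. Here the $\theta_j$ are independent and uniform on $[0,1]$, and the $W_I$ are deterministic Hermitian operators of norm at most one, supported on intervals $I$. With probability at least $\exp(-q^{c_2}n)$, there is a unitary $U$ such that $U^\dagger HU$ is diagonal in the $\sigma^z$ basis and the following holds. For every $W$ supported on an interval, each of $UWU^\dagger$ and $U^\dagger WU$ is a sum $\sum_{a\ge0}W_a$, where $W_a$ is supported within distance $a$ of that interval and $\|W_a\|\le q^{c_1a}\|W\|$.

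Call such a segment *localized*, and put $\alpha=q^{c_1}\le1/8$.

On a segment of (1), write $(h_j,\Gamma_j)=\frac{u_j}2(\cos\vartheta_j,\sin\vartheta_j)$ and define the rotated Pauli matrices

$$\sigma_j^z=\cos\vartheta_j\,Z_j+\sin\vartheta_j\,X_j,\qquad\sigma_j^x=\sin\vartheta_j\,Z_j-\cos\vartheta_j\,X_j.$$

The field term is $u_j\sigma_j^z/2$, and $Z_j=\cos\vartheta_j\,\sigma_j^z+\sin\vartheta_j\,\sigma_j^x$. Restrict the couplings to

$$u_j=2\theta_j+q,\quad\theta_j\in[0,1],\quad|\vartheta_j-\pi/4|\le t,\quad J_j\in[t/2,t],\tag{S1}$$

with $t\le\min(q^2/4,q\alpha)$. Until Sec. B.5, the $\vartheta_j$ and $J_j$ are fixed and probabilities refer to uniform $\theta_j$. The quoted theorem applies with $W_{\{j\}}=\sigma_j^z$ and $W_{\{j,j+1\}}=4q^{-2}J_jZ_jZ_{j+1}$. For small $q$, the segment is localized with probability at least $N^{-\beta}$.

We also need the direction of $\tau_j=U\sigma_j^zU^\dagger$. Let $\mathsf E_j$ be the normalized partial trace onto site $j$, so that $\|\tau_j-\mathsf E_j\tau_j\|\le C\alpha$. Apply $\mathsf E_j$ to $[H,\tau_j]=0$. Terms of $H$ that do not act on $j$ drop out, leaving

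$$\tfrac{u_j}2\|[\sigma_j^z,\mathsf E_j\tau_j]\|\le4t.$$

Since $\mathsf E_j\tau_j$ is Hermitian and traceless, with norm $1+O(\alpha)$, we get $\tau_j=\pm\sigma_j^z+O(\alpha)$. After multiplying $U$ on the right by spin flips,

$$\|U^\dagger\sigma_j^zU-\sigma_j^z\|\le C\alpha,\tag{S2}$$

with $C$ absolute. We label the eigenvectors by spin configurations $\mu$, with energies $E_\mu$, and write $Y_{\mu\nu}=\langle\mu|U^\dagger YU|\nu\rangle$.

### B.2 Matrix elements across a segment

Let $H_j$ contain the terms supported on sites $1,\dots,j$, with $H_0=0$. Put $\mathcal L_j=[H_j,\cdot\,]$, $\mathcal R_j=(z-\mathcal L_j)^{-1}$ and

$$O_j(z)=[Z_j,\mathcal R_jZ_1].$$

The resolvent identity gives $\mathcal R_jZ_1=\mathcal R_{j-1}Z_1+J_{j-1}\mathcal R_j(O_{j-1}Z_j)$ for $j\ge2$. The first term commutes with $Z_j$, so

$$O_j=J_{j-1}[Z_j,\mathcal R_j(O_{j-1}Z_j)].$$

This is a resolvent form of the irreducible-path expansion [17].

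Set $z=iv$. For $Y$ supported on sites below $j$, define $S_jY=(v^2/u_j)[Z_j,\mathcal R_j(YZ_j)]$. With $Y_n=S_n\cdots S_1\mathbb 1$,

$$O_n(iv)=\Big(\prod_{j<n}J_j\Big)\Big(\prod_{j\le n}\frac{u_j}{v^2}\Big)Y_n.\tag{S3}$$

Let $\mathcal L_j^0$ and $S_j^0$ be obtained by setting $J_{j-1}=0$ and replacing $Z_j$ by $(\sigma_j^z+\sigma_j^x)/\sqrt2$. Put $r_m=v(iv-\mathcal L_{j-1}-mu_j)^{-1}$ for $m=0,\pm1$. Using $[\sigma^z,\sigma^\pm]=\pm2\sigma^\pm$ and $[\sigma^x,\sigma^\pm]=\mp\sigma^z$, one finds

$$S_j^0Y=(r_0r_+Y)\sigma_j^++(r_0r_-Y)\sigma_j^--(r_+r_-Y)\sigma_j^z.\tag{S4}$$

We show that $Y_n$ has large total weight and no large entries.

**Lemma 1.** Fix $q$ and $3\le\Lambda<4$. For each large $v$ there is $R\ge1$ such that, for small $t$ and all couplings (S1),

$$\sum_{|E_\mu-E_\nu|\le R}|(Y_n)_{\mu\nu}|^2\ge\Lambda^n/2.$$

*Proof.* Give the operators on $j$ sites the unnormalized Hilbert–Schmidt product, for which $\mathcal L_j$ is self-adjoint. Write $u=u_j\in[q,3]$ and $p_m(\omega)=v^2/[v^2+(\omega+mu)^2]$. For any bounded real function $\phi$, Eq. (S4) and the orthogonality of $\sigma^\pm,\sigma^z$ give

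$$(S_j^0)^*\phi(\mathcal L_j^0)S_j^0=(\mathcal K\phi)(\mathcal L_{j-1}),$$

$$\mathcal K\phi(\omega)=p_0p_+\phi(\omega+u)+p_0p_-\phi(\omega-u)+2p_+p_-\phi(\omega).$$

Take $G(\omega)=\exp(-2\omega^2/qv)$. We have

$$G(\omega+u)+G(\omega-u)+2G(\omega)\ge4e^{-18/qv}\cosh^2\!\Big(\frac{2u\omega}{qv}\Big)G(\omega).$$

Also $\cosh(2u\omega/qv)\ge1+2\omega^2/v^2$, and $p_m^{-1}\le(1+18/v^2)(1+2\omega^2/v^2)$. Hence $\mathcal KG\ge\Lambda'G$, where

$$\Lambda'=4e^{-18/qv}(1+18/v^2)^{-2}>\Lambda$$

for large $v$.

We have $\mathcal K1\le4$ everywhere, and $\mathcal K1\le1$ outside some interval $[-\omega_0,\omega_0]$ independent of $u$. Choose $0<\eta\le1/2$ with $2\eta\le(\Lambda'-\Lambda)G(\omega_0)$, and put $\phi=G-\eta$. Then on the whole line

$$\mathcal K\phi-\Lambda\phi\ge(\Lambda'-\Lambda)G+\eta(\Lambda-\mathcal K1)\ge\eta.$$

The resolvent identity gives $\|S_j-S_j^0\|\le C_{q,v}t$. The Fourier representation of $G$ and Duhamel's formula give $\|\phi(\mathcal L_j)-\phi(\mathcal L_j^0)\|\le C_{q,v}t$. Both bounds are uniform in $j$, and $\|S_j^0\|\le2$. For small $t$ the margin $\eta$ absorbs these errors, so

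$$S_j^*\phi(\mathcal L_j)S_j\ge\Lambda\,\phi(\mathcal L_{j-1}).$$

Iteration gives $\sum\phi(E_\mu-E_\nu)|(Y_n)_{\mu\nu}|^2\ge\Lambda^n(1-\eta)$. Finally $\phi\le1$, and $\phi\le0$ outside some $[-R,R]$. ∎

**Lemma 2.** On a localized segment, $|(Y_n)_{\mu\nu}|\le(1+C\alpha+C/v+C_{q,v}t)^n$, with $C$ absolute.

*Proof.* Extend all operators to the $n$ sites. Let $F(\mu,\nu)$ be the set of sites where $\mu$ and $\nu$ differ, and define the norms

$$\|Y\|_j=\sum_{F\subset(j,n]}\max\{|Y_{\mu\nu}|:F(\mu,\nu)\cap(j,n]=F\}.$$

They decrease with $j$. Moreover $\|\mathbb 1\|_0=1$, and $\|Y\|_n$ is the largest modulus of an entry. We use three facts.

(a) $\|YW\|_j$ and $\|WY\|_j$ are at most $\|Y\|_j\|W\|_0$. Indeed, split $W$ according to flip sets. Multiplication by each piece rescales entries and permutes the sets $F$.

(b) If $U^\dagger WU$ is a $2\times2$ matrix on site $j$ with entries of modulus at most $w$, then $\|YW\|_j\le w\|Y\|_{j-1}$. Indeed, the two entries of $Y$ contributing to $(YW)_{\mu\nu}$ have flip sets $F$ and $F\cup\{j\}$ on $[j,n]$.

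(c) If $U^\dagger WU$ is supported on $m$ sites, then $\|W\|_0\le2^m\|W\|$.

By (c), an operator $W$ on one site or two adjacent sites has $\|W\|_0\le C\|W\|$. The terms $a\ge1$ of its expansion contribute at most $C\alpha\|W\|$.

Next we bound the off-diagonal part $H_j^{\rm od}$ of $H_j$ in the eigenbasis. Write $H_j=\sum_{i\le j}T_i$, with $T_i$ supported on $\{i-1,i\}$, and expand $U^\dagger T_iU=\sum_aT_{i,a}$.

If an entry flips a site above $j$, only terms with $i\le j<i+a$ contribute. If it flips only sites up to $j$, use $H_j=H_n-\sum_{i>j}T_i$, where $H_n$ is diagonal. Then only terms with $i-1-a\le j<i$ contribute. In both cases $|i-j|\le a+1$, so

$$\|H_j^{\rm od}\|_0\le C\sum_{a\ge0}(2a+3)(4\alpha)^a\le C.$$

For the diagonal part of $H_j$, the resolvent at $\operatorname{Im}z=v$ multiplies each entry by a number of modulus at most $1/v$. By (a) and a Neumann series, the resolvents of $\mathcal L_j$ and $\mathcal L_j^0$ on that line are bounded by $1/(v-C)$ in each of our norms.

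Now use (S4), the identity $r_m-r_0=(mu_j/v)r_mr_0$, and the resolvent identity for $S_j-S_j^0$. They give

$$\|S_jY-(r_0^2Y)(\sigma_j^x-\sigma_j^z)\|_{j-1}\le(C/v+C_{q,v}t)\|Y\|_{j-1}.$$

By (S2), the on-site term of $U^\dagger\sigma_j^zU$ is $\sigma_j^z+O(\alpha)$. The on-site term of $U^\dagger\sigma_j^xU$ has norm at most one and anticommutes with $\sigma_j^z$ up to $O(\alpha)$, so its diagonal is $O(\alpha)$. The difference of these two terms has entries of modulus at most $1+C\alpha$. By (a) and (b),

$$\|S_jY\|_j\le(1+C\alpha+C/v+C_{q,v}t)\|Y\|_{j-1}.$$

Iterating proves the lemma. ∎

Choose $\Lambda,q,v,t$, in that order, so that $\Lambda(1+C\alpha+C/v+C_{q,v}t)^{-2}\ge2^{2-\beta/2}$. Entries below $1/N$ contribute at most one to the sum in Lemma 1. By Lemma 2, at least $N^{2-\beta}$ entries in that sum have modulus at least $1/N$.

By (S3), every localized segment therefore has a state $\nu$ and a set $\mathcal S$ of at least $N^{1-\beta}$ states such that

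$$|E_\mu-E_\nu|\le R,\qquad|O_n(iv)_{\mu\nu}|\ge N^{-C}\qquad(\mu\in\mathcal S).\tag{S5}$$

We now pass to real frequencies. The function $f(z)=O_n(z)_{\mu\nu}$ is a sum of $2N$ simple fractions with real poles and residues of modulus at most one. Let $d\pi_v=v\,d\Omega/[\pi(\Omega^2+v^2)]$. The Poisson–Jensen inequality gives

$$\int\ln|f|\,d\pi_v\ge\ln|f(iv)|\ge-Cn.$$

Also $\int|f|^{1/2}d\pi_v\le CN$, so $\int\ln_+|f|\,d\pi_v\le Cn$ by concavity. Thus $\int\ln_-|f|\,d\pi_v\le Cn$. By Markov's inequality, for a sufficiently large constant $C'$ and each $\mu\in\mathcal S$,

$$\operatorname{Leb}\{\Omega\in[-3R,3R]:|O_n(\Omega)_{\mu\nu}|<N^{-C'}\}\le R.\tag{S6}$$

### B.3 Level spacings

**Lemma 3.** Let $\mathcal N_d$ count the ordered pairs $\mu\ne\nu$ with $|E_\mu-E_\nu|\le d$. Then

$$\mathbb E[\mathbf 1_{\rm localized}\,\mathcal N_d]\le2nN^2d.$$

For two independent uncoupled segments, on the event that both are localized, the bound is $4nN^4d$.

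*Proof.* By (S2), for small $q$ any two distinct eigenvectors have expectations of some $\sigma_j^z$ differing by at least one. So on the localized event

$$\mathcal N_d\le\sum_j\sum_{\mu,\nu}\mathbf 1_{|E_\mu-E_\nu|\le d}\,|(\sigma_j^z)_{\mu\mu}-(\sigma_j^z)_{\nu\nu}|.$$

Fix $j$ and all fields except $\theta_j$, and choose analytic eigenvalue branches $e_a(\theta_j)$. Away from finitely many crossings, the expectations of $\sigma_j^z$ are the derivatives $e_a'$. The $j$th term therefore has integral at most

$$\int_0^1\sum_{a,a'}\mathbf 1_{|e_a-e_{a'}|\le d}\,|e_a'-e_{a'}'|\,d\theta_j=\int_{-d}^d\#\{(a,a',\theta_j):e_a-e_{a'}=y\}\,dy.$$

Now $\prod_{a,a'}(e_a-e_{a'}-y)=\det(\mathcal L_n-y)$ is a polynomial in $\theta_j$ of degree at most $N^2$. It is nonzero for all but finitely many $y$. Counting roots with multiplicity bounds the last integrand by $N^2$. Sum over $j$. The proof for two segments is the same. ∎

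Set

$$d=N^{-1-3\beta},\qquad\delta=N^{-1-4\beta},\qquad\Delta=N^{-6}.$$

Call a pair of segments *good* if:

- both are localized;
- each has $\mathcal N_d\le N^{1-\beta}/2$;
- all gaps of their uncoupled sum exceed $\Delta$.

By Lemma 3 and Markov's inequality, a pair is good with probability at least

$$(N^{-\beta}-4nN^{-2\beta})^2-4nN^{-2}\ge N^{-2\beta}/2.$$

Use primes for the second segment. Delete from $\mathcal S$ and $\mathcal S'$ every level with a neighbour within $d$. Each set keeps at least $N^{1-\beta}/2$ levels, now separated by more than $d$.

### B.4 A block eigenstate with many Schmidt weights

Take a good pair, reflect the second segment, and add a probe spin at each outer end. The sites are ordered $0,1,\dots,n\,|\,n',\dots,1',0'$. Consider the following instance of (1):

$$H_B=\Big(H_n+\tfrac\Omega2X_0+g_1Z_0Z_1\Big)+\Big(H_n'+\tfrac{\Omega'}2X_{0'}+g_1Z_{0'}Z_{1'}\Big)+g_2Z_nZ_{n'}.$$

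**Lemma 4.** There are $\Omega,\Omega'\in[-3R,3R]$ and $g_1,g_2\in(0,1)$ such that $H_B$ has a simple eigenvalue, isolated by $\Delta/2$, whose eigenvector $\chi$ satisfies

$$\varepsilon_k(\chi)\ge N^{-C_0}\qquad\text{for }k\le N^{1-7\beta}.$$

The constant $C_0$ depends only on $\beta$.

*Proof. Step 1: the probe fields.* Call $(\mu,\mu')\in\mathcal S\times\mathcal S'$ *resonant* if

$$|E_\mu-E_\nu+E'_{\mu'}-E'_{\nu'}-\Omega-\Omega'|\le\delta$$

and both $|O_n(\Omega)_{\mu\nu}|$ and $|O_n'(\Omega')_{\mu'\nu'}|$ are at least $N^{-C'}$.

For each allowed value of $\Omega+\Omega'$, the range of $\Omega$ within the square $[-3R,3R]^2$ has length at least $3R$. By (S6), the amplitude conditions remove at most $2R$. So each pair is resonant on an area at least $2R\delta$.

At $g_1=g_2=0$, label the probe states by the eigenvalues $\pm$ of $X$. We require that each half have all gaps at least $\Delta$, and that the level $(\nu+,\nu'+)$ of the block be isolated by $\Delta$. For a good pair this removes $O(N^2)$ strips of width $O(\Delta)$, of total area less than $R\delta$.

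Averaging over the rest of the square, we find $(\Omega,\Omega')$ with

$$m\ge\frac{|\mathcal S||\mathcal S'|\delta}{36R}>N^{1-7\beta}$$

resonant pairs $(\mu_a,\mu_a')$. Since $2\delta<d$, the $\mu_a$ are distinct, and so are the $\mu_a'$.

*Step 2: the probe bonds.* For a simple level isolated by $\Delta$ and a perturbation of norm $g\ll\Delta$, first-order perturbation theory gives the eigenvector with norm error $O(g^2/\Delta^2)$. The constant is independent of the dimension.

Let $A_a$ be the matrix element of $Z_n$ between the perturbed states $(\mu_a-)$ and $(\nu+)$ of the left half. With $\mu=\mu_a$,

$$A_a=g_1\sum_\zeta\left[\frac{(Z_n)_{\mu\zeta}(Z_1)_{\zeta\nu}}{\Omega-E_\zeta+E_\nu}-\frac{(Z_1)_{\mu\zeta}(Z_n)_{\zeta\nu}}{\Omega-E_\mu+E_\zeta}\right]+O(g_1^2/\Delta^2).$$

The sum is exactly $O_n(\Omega)_{\mu\nu}$. Taking $g_1=N^{-C_1}$ with $C_1$ large gives $|A_a|\ge N^{-C}$. The same holds for the elements $A_a'$ on the right.

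*Step 3: the central bond.* Let $y_a$ and $y_a'$ be the energies of these states relative to the perturbed levels $(\nu+)$ and $(\nu'+)$. Each level of a half has moved by at most $g_1\ll\Delta$. Hence

$$0<|y_a+y_a'|\le2\delta,\qquad|y_a+y_b'|\ge\tfrac12|E_{\mu_a}-E_{\mu_b}|\quad(a\ne b).$$

The Cauchy matrix $\mathcal C_{ab}=(y_a+y_b')^{-1}$ has diagonal entries of modulus at least $1/(2\delta)$. Since the $E_{\mu_a}$ are $d$-separated, its off-diagonal absolute row and column sums are at most $4\sum_{p\le N}(pd)^{-1}\le Cn/d$. Its least singular value is therefore at least $1/(2\delta)-Cn/d\ge1$.

Now turn on $g_2$, and let $\chi$ be the eigenvector continuing $(\nu+,\nu'+)$. In the product eigenbasis of the two halves, its coefficient matrix contains the $m\times m$ submatrix

$$-g_2\operatorname{diag}(A_a)\,\mathcal C\,\operatorname{diag}(A_b')+O(g_2^2/\Delta^2),$$

with the error in Hilbert–Schmidt norm. For $g_2=N^{-C_2}$ with $C_2$ large, its least singular value is at least $N^{-C}$. Passing to a submatrix cannot increase singular values, so $\lambda_m(\chi)\ge N^{-C_0}$. The level stays isolated by $\Delta/2$. ∎

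### B.5 Embedding the block in an arbitrary chain

The rest of the chain may be thermal, with level spacings far below any coupling to the block. The next lemma needs no information about it. Its idea is that local measurements cannot increase $\varepsilon_k$ on average [18].

**Lemma 5.** Let $H=H_{\rm l}+H_B+H_{\rm r}+V$, where $H_{\rm l}$ and $H_{\rm r}$ act to the left and right of the block. Let $P=|\chi\rangle\langle\chi|\otimes\mathbb 1$, with $\chi$ as in Lemma 4. Every normalized eigenvector $\psi$ of $H$ satisfies, at the central cut of the block,

$$\sqrt{\varepsilon_k(\psi)}\ge\sqrt{\langle\psi|P|\psi\rangle\,\varepsilon_k(\chi)}-4\|V\|/\Delta.$$

*Proof.* Let $E$ and $e$ be the energies of $\psi$ and $\chi$. Let $\Pi$ be the spectral projector onto $|H_{\rm l}+H_{\rm r}+e-E|\le\Delta/4$. The operators $P$, $\Pi$ and $H-V$ commute. On the ranges of $P(1-\Pi)$ and $(1-P)\Pi$ we have $|H-V-E|\ge\Delta/4$. Since $\|(H-V-E)\psi\|\le\|V\|$,

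$$\|(P-\Pi)\psi\|\le4\|V\|/\Delta.$$

Let $\varphi$ have Schmidt rank at most $k$. Expand in a product eigenbasis of $H_{\rm l}$ and $H_{\rm r}$. Each component of $\varphi$, and hence of $\Pi\varphi$, is a block vector of Schmidt rank at most $k$. Each component of $P\psi$ is a multiple of $\chi$. Summing over components,

$$\|P\psi-\Pi\varphi\|^2\ge\|P\psi\|^2\varepsilon_k(\chi).$$

Now use $\|\psi-\varphi\|\ge\|\Pi\psi-\Pi\varphi\|$ and the triangle inequality. ∎

*Proof of Theorem 1.* Rescale $H$ so that $s>3R+3$. This changes $\rho$ but not the eigenvectors.

The block and its two outer bonds involve at most $6n+7$ couplings. Consider all coupling vectors produced by Lemma 4, with the outer bonds set to zero. Let $\mathcal E$ be their open $N^{-C_3}$-neighbourhood in the maximum norm. On $\mathcal E$, Lemma 5 applies with $\|V\|\le(6n+7)N^{-C_3}$.

Put $\bar p=2^{-2n-2}$. For $C_3$ large, every eigenvector then satisfies

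$$\varepsilon_k(\psi)\ge\tfrac12N^{-C_0}\big(\langle\psi|P|\psi\rangle-\bar p/4\big),\qquad k\le N^{1-7\beta}.\tag{S7}$$

We claim that $\mathbb P(\mathcal E)\ge N^{-C}$. On (S1) we have $dh_j\,d\Gamma_j\ge(q/2)\,d\theta_j\,d\vartheta_j$. By Sec. B.3, the good pairs thus have Lebesgue measure at least $c^n$. For each good pair, the at most nine remaining couplings can range over a cube of side $N^{-C_3}$. Fubini's theorem and the lower bound $\rho$ on the densities prove the claim.

The mean of $\langle\psi|P|\psi\rangle$ over any orthonormal basis is $\bar p$. So (S7) gives $\overline{\varepsilon_k}\ge N^{-C}$.

Given $2\le k\le D^{1-8\beta}$, take the least $n\ge n_0$ with $N^{1-7\beta}\ge k$. Then $N\le k^C$. For $\ell\ge\ell_0$ we also have $n\le\ell-1$, so the block fits around the cut. This proves (2). ∎

*Proof of Theorem 3.* Take $\beta=1/14$, so that (S7) holds for $k\le\sqrt N$. For each $n\ge n_0$, place $\lfloor(L-1)/(2n+3)\rfloor$ blocks separated by single sites. Their events $\mathcal E$ depend on disjoint sets of couplings, so they are independent. By Chernoff's bound, the number $B$ of these events that occur is at least $LN^{-C}/2$, except with probability $\exp(-LN^{-C}/8)$.

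Let $Q$ be the sum of the $B$ corresponding projectors $P$. They act on disjoint blocks, so Jensen's inequality gives, for any orthonormal basis,

$$2^{-L}\sum_\psi e^{-\langle\psi|Q|\psi\rangle}\le2^{-L}\operatorname{Tr}e^{-Q}=\big(1-(1-e^{-1})\bar p\big)^B.$$

Hence at most a fraction $e^{-B\bar p/8}$ of the basis has $\langle\psi|Q|\psi\rangle\le B\bar p/2$. For every other eigenvector, summing (S7) over the blocks gives

$$\sum_x\varepsilon_k(\psi,x)\ge N^{-C_0}B\bar p/8\ge LN^{-C}.$$

Restrict to $N\le L^{3c}$, with $c$ so small that the exceptional probability and fraction are both at most $\exp(-L^{2/3})$. Take a union bound over the $O(\ln L)$ values of $n$. For each $2\le k\le L^c$, use the least $n\ge n_0$ with $N\ge k^2$. ∎
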